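# Locks: a short proof that asymptotically nilpotent cellular automata are nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo proved that if every orbit of a cellular automaton on $A^{\mathbb Z^d}$ converges to the zero configuration, then some power of the automaton is identically zero. We give a one-page proof for all $d$, including $d=1$, using only compactness and the Baire category theorem. Earlier proofs for $d\ge2$ periodize an infinite sequence of patterns and nest them. We periodize a single pattern instead. The proof also covers subshifts of finite type with dense finite points. As a separate application of the method, we prove the theorem on free groups, answering a question of Salo and Törmä.

## 1. Introduction

Let $A$ be a finite alphabet containing a symbol $0$, and let $\mathbf 0$ be the all-zero configuration. A cellular automaton (CA) $F$ on a subshift $X\subseteq A^{\mathbb Z^d}$ is *asymptotically nilpotent* if $F^tx\to\mathbf 0$ for every $x\in X$. Equivalently, in every orbit each cell is eventually $0$ forever. It is *nilpotent* if $F^T(X)=\{\mathbf 0\}$ for some $T$.

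A configuration $x$ is *finite* if its support $\operatorname{supp}x=\{v:x_v\ne0\}$ is finite. It is *mortal* if $F^tx=\mathbf 0$ for some $t$.

**Theorem 1** (Salo [3, Theorems 2 and 4]). *Let $d\geq 1$, and let $X$ be the full shift $A^{\mathbb Z^d}$, or more generally a subshift of finite type (SFT) in which finite configurations are dense. Every asymptotically nilpotent CA on $X$ is nilpotent.*

### Previous proofs

The simplest proof I know in the literature combines three arguments.

1. **Dimension one.** Guillon and Richard [1, 2] proved the case $d=1$ using blocking words and an infinite nested construction.
2. **Finite configurations are mortal.** Salo [3] supposes that finite patterns spread arbitrarily far. He chooses infinitely many such patterns and makes each one mortal by periodizing it and applying (1). Their positions and periods are chosen inductively, so that each dies before the next arrives and no earlier visit to the origin is disturbed. The limit configuration contradicts asymptotic nilpotency. This is written out for $d=2$ and sketched for $d>2$.
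3. **Mortality of finite configurations implies nilpotency.** In [3] this is another nested construction. Salo later gave a short Baire category proof [4, Lemma 3], crediting [2].

Salo and Törmä [5] extended Theorem 1 to many groups and expansive actions. Their proof also uses periodization and nested patterns, within a framework of tiered dynamical systems.

### What is new

Baire's theorem gives a pattern, which we call a *lock*, that forces the origin to be zero from some time on, whatever surrounds it. The new idea is to **periodize the lock instead of the spreading patterns**. One periodized lock for each coordinate direction confines all finite configurations at once.

Argument (2), the main part of [3], then becomes a few direct lines. It needs no sequence of counterexamples, no growing periods, no limit configuration and no induction on $d$. The same lemmas also give (1) and (3), so no nested construction remains and the one-dimensional theorem is not assumed.

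The other ingredients are adapted from earlier work:

- Lemma 1 is the Baire argument of [2, 4], applied to an arbitrary subset.
- Lemma 2 isolates the computation in [4, Lemma 3]. What matters here is that it holds for locks of *infinite* support.
- Lemma 3 and the cutting argument for $d=1$ follow Guillon and Richard.
- Periodization itself is due to Salo [3].

Because the spreading configuration no longer has to be periodized, the method also gives a new result.

**Theorem 2.** *If $G$ is a finitely generated free group, every asymptotically nilpotent CA on $A^G$ is nilpotent.*

This was left open in [5] and recalled in [4], and I know of no earlier proof.

Section 2 is the complete proof of Theorem 1 for full shifts. Section 3 checks that it applies to SFTs. Section 4 proves Theorem 2 and is not needed for Theorem 1.

## 2. The proof

Let $F$ be an asymptotically nilpotent CA on $X=A^{\mathbb Z^d}$. Write $B_n=[-n,n]^d$ and $(\sigma^vx)_u=x_{v+u}$, and measure distances in the maximum norm. Let $r\ge1$ be a radius of $F$, so that $(F^tx)_v$ depends only on $x|_{v+B_{rt}}$. By continuity, $F\mathbf 0=\mathbf 0$. If $x$ and $y$ have disjoint supports, $x+y$ denotes their superposition.

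**Definition.** Let $Y\subseteq X$ and $n\geq1$. A configuration $y\in Y$ is an *$n$-lock of $Y$* if, for every $x\in Y$ that agrees with $y$ on $B_n$, the configuration $F^tx$ vanishes on $B_r$ for all $t\ge n$.

An $n$-lock is also an $m$-lock for all $m\ge n$. Any member of $Y$ that agrees with an $n$-lock on $B_n$ is itself an $n$-lock.

**Lemma 1.** *Every nonempty $Y\subseteq X$ has a lock.*

*Proof.* The closed sets $C_n=\{x: F^tx\text{ vanishes on }B_r\text{ for all }t\ge n\}$ cover the compact space $\overline Y$. By Baire's theorem, one of them contains a nonempty relatively open subset of $\overline Y$. This subset meets $Y$, and any point of $Y$ in it is a lock. ∎

The next lemma says that a mortal lock can be removed without losing its effect.

**Lemma 2.** *Let $y$ be an $n$-lock of $Y$ with $F^ny=\mathbf 0$. Let $x$ vanish within distance $2rn$ of $\operatorname{supp}y\cup\{0\}$. Then $F^n(x+y)=F^nx$. If moreover $x+y\in Y$, then $F^tx$ vanishes on $B_r$ for all $t\ge0$.*

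*Proof.* A ball $v+B_{rn}$ meets at most one of the two supports. If it misses $\operatorname{supp}y$, then $F^n(x+y)$ and $F^nx$ agree at $v$. If it misses $\operatorname{supp}x$, then both are $0$ at $v$. This proves the first claim.

Suppose $x+y\in Y$. Since $x+y$ agrees with $y$ on $B_n$, the configuration $F^tx=F^t(x+y)$ vanishes on $B_r$ for $t\ge n$. For $t<n$, $F^tx$ vanishes on $B_r$ because $x$ vanishes on $B_{2rn}$. ∎

**Lemma 3.** *There is $T$ such that $F^Tx=\mathbf 0$ for every finite mortal $x$.*

*Proof.* The set $M$ of finite mortal configurations is invariant under $F$ and under shifts. Take an $n$-lock $y$ of $M$, with $n$ so large that $\operatorname{supp}y\subseteq B_n$ and $F^ny=\mathbf 0$. Put $k=(2r+1)n$. If $x\in M$ vanishes on $B_k$, Lemma 2 shows first that $x+y\in M$, and then that $(F^tx)_0=0$ for all $t$.

The open sets $\{x:F^sx\text{ vanishes on }B_k\}$, $s\geq0$, cover $X$. By compactness, those with $s\le T$ cover $X$ for some $T$. Hence $(F^Tx)_0=0$ for all $x\in M$, and shift invariance gives $F^Tx=\mathbf 0$. ∎

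**Proof of Theorem 1 for the full shift.** Finite configurations are dense, so by Lemma 3 it suffices to show that each finite $x$ is mortal. By Lemma 1 and density, $X$ has a finite $n$-lock $y$. Enlarge $n$ so that $\operatorname{supp}y\subseteq B_n$.

*Case $d=1$.* For large $L$, put
$$x_L=\sigma^{L}y+x+\sigma^{-L}y .$$
From time $n$ on, the orbit of $x_L$ vanishes on the two walls $\pm L+B_r$. Let $z_L$ equal $F^nx_L$ on $[-L,L]$ and $0$ elsewhere.

Since $F$ has radius $r$, induction on $t$ shows that $F^tz_L$ equals $F^{n+t}x_L$ on $[-L,L]$ and $0$ elsewhere. These finitely many cells are eventually zero, so $z_L$ is mortal. By Lemma 3, $F^Tz_L=\mathbf 0$. As $L\to\infty$ we have $z_L\to F^nx$, so $F^{T+n}x=\mathbf 0$.

*Case $d\ge2$.* Fix a coordinate $i$ and an integer $N>2n+r$. Repeat the lock periodically in the other directions:
$$y'=\sum_{h\in H}\sigma^hy,\qquad H=\{h\in N\mathbb Z^d:h_i=0\}.$$
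Then $y'$ agrees with $y$ on $B_n$, so it is an $n$-lock of $X$. It is supported in the slab $\{v:|v_i|\le n\}$.

The $H$-periodic configurations are sequences, indexed by the $i$th coordinate, over the finite alphabet $A^{(\mathbb Z/N\mathbb Z)^{d-1}}$. On them $F$ acts as an asymptotically nilpotent one-dimensional CA, and as such a sequence $y'$ has finite support. By the case $d=1$, $F^my'=\mathbf 0$ for some $m\ge n$.

Whenever $|v_i|$ is large enough, $\sigma^vx$ vanishes within distance $2rm$ of the slab. Lemma 2, applied to the $m$-lock $y'$, then gives
$$(F^tx)_v=(F^t\sigma^vx)_0=0\qquad\text{for all }t\ge 0.$$
This holds for each $i$, so the whole orbit of $x$ is supported in one finite box. The cells of that box are eventually zero, so $x$ is mortal. ∎

## 3. Subshifts of finite type

The same proof shows the following, which completes Theorem 1.

> *If $F$ is asymptotically nilpotent on a nonempty SFT $X\subseteq A^{\mathbb Z^d}$, then some $F^T$ sends all finite configurations of $X$ to $\mathbf 0$.*

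Note that $\mathbf 0\in X$. Take $r$ at least as large as the diameters of the forbidden patterns. Then a sum of configurations whose supports are pairwise more than $r$ apart lies in $X$ if and only if every summand does. Indeed, a window of diameter at most $r$ meets at most one of the supports. So Lemmas 1–3 hold as written.

In the main argument, take $y$ to be a finite lock of $X_0$, the closure of the set of finite configurations of $X$. The argument constructs only $x_L$, $z_L$, $y'$ and $\sigma^vx+y'$. These lie in $X$ by the preceding observation. They lie in $X_0$ because they are finite or are limits of finite partial sums. Finally, the $H$-periodic points of $X$ form a one-dimensional SFT, so the case $d=1$ applies to them. ∎

## 4. A further application: free groups

On a free group we periodize the lock using a one-dimensional quotient whose geometry varies along the line. We therefore first extend the case $d=1$ to a CA running over a fixed background.

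Recall that every nonempty $\mathbb Z$-subshift contains a minimal one. In a minimal subshift, each word that occurs at all occurs in every point, with uniformly bounded gaps.

**Proposition 4.** *Let $\Sigma$ be a minimal $\mathbb Z$-subshift and $C$ a finite alphabet containing $0$. Let $(\eta,x)\mapsto(\eta,F_\eta x)$ be a CA on $\Sigma\times C^{\mathbb Z}$ with $F_\eta^tx\to\mathbf 0$ for all $\eta$ and $x$. Then every finite $x$ is mortal under every $F_\eta$.*

*Proof.* Let $r\geq1$ be a radius. By continuity, $F_\eta\mathbf 0=\mathbf 0$. Define locks for sets of pairs as before, requiring agreement of both components on $B_n$ and vanishing of the second component on $B_r$. Lemma 1 holds with the same proof.

Let $M$ be the set of pairs $(\eta,x)$ with $x$ finite and mortal under $F_\eta$. Take an $n$-lock $(\theta,y)$ of $M$ with $\operatorname{supp}y\subseteq B_n$ and $F_\theta^ny=\mathbf 0$. Put $m=(2r+1)n$.

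Suppose that $(\eta,x)\in M$, that $\eta$ agrees with $\theta$ on $B_m$, and that $x$ vanishes on $B_m$. Then $F^n_\eta y=\mathbf 0$ by locality. The proof of Lemma 2 shows that $(\eta,x+y)\in M$, and then that $F_\eta^tx$ vanishes on $B_r$ for all $t\geq0$.

Choose $k$ such that, in every $\eta\in\Sigma$, the word $\theta|_{B_m}$ occurs inside both $[-k,0]$ and $[0,k]$. If $(\eta,x)\in M$ and $x$ vanishes on $B_k$, the previous paragraph gives a permanent zero wall of radius $r$ on each side of the origin. The cells between these walls start at zero, so they stay zero. By shifting, every $(\eta,x)\in M$ satisfies, for all $v\in\mathbb Z$,
$$x\text{ vanishes on }v+B_k\quad\Longrightarrow\quad (F_\eta^tx)_v=0\text{ for all }t\ge0. \tag{$*$}$$
By continuity, $(*)$ also holds on $\overline M$.

Now let $\eta\in\Sigma$ and let $x$ be any finite configuration. Take an $n'$-lock $(\theta',y')$ of the whole space with $\operatorname{supp}y'\subseteq B_{n'}$. The word $\theta'|_{B_{n'}}$ occurs in $\eta$ arbitrarily far to the left and to the right. Add copies of $y'$ to $x$ at one such occurrence on each side, and cut at time $n'$ as in the case $d=1$. As the two occurrences recede, this gives pairs in $M$ converging to $(\eta,F_\eta^{n'}x)$.

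By $(*)$, the orbit of $F_\eta^{n'}x$ stays within distance $k$ of its finite initial support. Hence $x$ is mortal. ∎

**Proof of Theorem 2.** Let $G$ have finite basis $S$ and identity $e$. Use the word metric $|g^{-1}h|$, let $B_n$ be the ball of radius $n$ about $e$, and put $(\sigma^gx)_h=x_{gh}$. The CA has the form
$$(Fx)_g=f\big((x_{gh})_{h\in B_r}\big)$$
for a local rule $f$. Lemmas 1–3 hold with the same proofs, so it suffices to show that finite configurations are mortal.

Suppose $x$ is supported in $B_\ell$ and is not mortal. Then
$$R=\bigcup_{t\ge0}\operatorname{supp}F^tx$$
is infinite. Let $W$ be the set of contiguous subwords of the reduced words of elements of $R$. By compactness, the bi-infinite words whose finite subwords all lie in $W$ form a nonempty subshift. Let $\Sigma$ be a minimal subshift of it.

*Step 1: actions on the line.* For each $\eta\in\Sigma$ we define a right action of $G$ on $\mathbb Z$ satisfying
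$$j\cdot\eta_j=j+1\qquad\text{for all } j.$$
Given $s\in S$, draw an arrow $j\to j+1$ when $\eta_j=s$, and an arrow $j+1\to j$ when $\eta_j=s^{-1}$. Since $\eta$ is reduced, these arrows form disjoint directed paths. By minimality, either the paths have uniformly bounded length, or $\Sigma$ is a single constant word and there is one bi-infinite path.

Close each finite path into a cycle. Let $s$ act by following the arrows and fixing all other integers. Since $G$ is free, this defines an action.

There is a constant $c$, independent of $\eta$, such that $j\cdot s^{\pm1}-j$ has absolute value at most $c$ and is determined by the word $\eta_{j-c}\cdots\eta_{j+c}$. Shifting $\eta$ translates the action.

*Step 2: periodizing the lock.* Let $y$ be an $n$-lock of $A^G$. Free groups are residually finite, so there is a homomorphism $q$ from $G$ to a finite group $Q$ that is injective on $B_n$.

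For $\eta\in\Sigma$, let $G$ act on $V=\mathbb Z\times Q$ by $(j,a)\cdot g=(j\cdot g,\,a\,q(g))$. Define $F_\eta$ on $A^V=(A^Q)^{\mathbb Z}$ by
$$(F_\eta u)_v=f\big((u_{v\cdot h})_{h\in B_r}\big).$$
For each $v\in V$, the lifting map $u\mapsto(u_{v\cdot g})_{g\in G}$ intertwines $F_\eta$ with $F$. Hence $F_\eta^tu\to\mathbf 0$ for all $u$. By Step 1, the map $(\eta,u)\mapsto(\eta,F_\eta u)$ is a CA, so Proposition 4 applies.

Put $o=(0,1_Q)$. Define $u^\eta\in A^V$ by $u^\eta_{o\cdot g}=y_g$ for $g\in B_n$, and $0$ elsewhere. This is well defined by the choice of $q$, and it is mortal by Proposition 4. For each $m$, the condition $F_\eta^mu^\eta=\mathbf 0$ depends on finitely many letters of $\eta$. By compactness, a single $m\ge n$ therefore works for all $\eta\in\Sigma$.

The lift $y^\eta=(u^\eta_{o\cdot g})_{g\in G}$ agrees with $y$ on $B_n$. It is thus an $m$-lock of $A^G$ with $F^my^\eta=\mathbf 0$. Moreover, every $h\in\operatorname{supp}y^\eta\cup\{e\}$ satisfies $|0\cdot h|\le cn$.

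*Step 3: confinement.* Let $g\in R$. The configuration $\sigma^gx$ is supported in $g^{-1}B_\ell$, and its orbit is nonzero at $e$ at some time. By Lemma 2, its support comes within distance $2rm$ of some $h\in\operatorname{supp}y^\eta\cup\{e\}$. Thus $g^{-1}\in hB_{2rm+\ell}$, and
$$|0\cdot g^{-1}|\le K:=c(n+2rm+\ell).$$
This holds for every $\eta\in\Sigma$, and $\Sigma$ is shift invariant. So in each of our actions $g^{-1}$, and hence $g$, moves every integer by at most $K$.

A nonzero cell at time $t+1$ lies within distance $r$ of a nonzero cell at time $t$. Hence $g$ is joined to $e$ by a chain in $R\cup\{e\}$ with steps of length at most $r+\ell$. The Cayley graph is a tree, so the geodesics between consecutive points of this chain cover the geodesic from $e$ to $g$. Every prefix of $g$ therefore lies in $(R\cup\{e\})B_{r+\ell}$, and moves every integer by at most $K'=K+c(r+\ell)$.

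Each word of $W$ equals $p^{-1}p'$ for two prefixes $p,p'$ of an element of $R$, so it moves every integer by at most $2K'$. But for every $L$, the word $\eta_0\cdots\eta_{L-1}\in W$ moves $0$ to $L$ in the action defined by $\eta$. This is a contradiction. ∎
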